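\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,paralist}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mb}{{\overline m}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We determine how much spatial regularity a rapidly oscillating potential needs for the nonlinear Fokker-Planck equation on $\Rd$, with diffusion exponent $m\ge1$, to converge to its time average. The answer is H\"older continuity with exponent $\alpha>\max\{1/2,1-1/m\}$. In this range we prove convergence for non-convex confinement and interaction potentials which are only measurable in time; the drift is then a distribution. At the threshold, averaging fails by two different mechanisms. For every $m$, a potential of class $C^{1/2}$ with zero time average can leave a drift in the limit equation, and just below this regularity a single potential produces every smooth compactly supported drift along suitable frequencies. For $m>2$, a potential of class $C^{1-1/m}$ can carry mass to infinity through the vacuum. For compactly supported external potentials with zero time average, the threshold is $1/2$ for all $m$.
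\end{abstract}

\title[Sharp threshold for the high-frequency limit]{The sharp H\"older threshold for the high-frequency limit of nonlinear Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the \emph{nonlinear Fokker-Planck equation} with rapidly oscillating potentials,
\begin{align}
\partial_t\rho&=\Delta\rho^m+\dv(\rho\nabla V),\qquad \rho(0,\cdot)=\rho_0,\label{FP}\\
V(t,x)&=P_{\omega t}(x)+\int_\Rd W_{\omega t}(x,y)\rho(t,y)\dd y.\label{Vom}
\end{align}
Here $\rho_0$ is a probability density on $\Rd$, $d\ge1$, and $m\ge1$. The external potential $P$ and the interaction potential $W$ are $1$-periodic in time, and $\omega>0$ is the frequency. For symmetric $W$, this is formally a non-autonomous gradient flow in the $L^2$-Wasserstein distance \cite{jko,ags}. As $\omega\to\infty$, one expects to recover \eqref{FP} with
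\begin{equation}\label{Vbar}
V(t,x)=\overline P(x)+\int_\Rd\overline W(x,y)\rho(t,y)\dd y,\qquad \overline P:=\int_0^1P_t\dd t,\quad\overline W:=\int_0^1W_t\dd t.
\end{equation}
Plazotta and Zinsl \cite{pz} proved this for potentials of class $C^1$ in time and $C^2$ in space. Their bounds are uniform in $\omega$ because the oscillating part of the potential is assumed to be Lipschitz continuous in space. We find the exact H\"older regularity at which averaging breaks down, and describe what can happen instead. Our hypotheses are these:

\begin{assumption}[Properties of $P$ and $W$]\label{ass} Let $\alpha\in(0,1)$.
\begin{enumerate}[({W}1)]
\item $P$ and $W$ are Borel functions, $1$-periodic in time.
\item For every $R>0$, the functions $P_t$ and $W_t(\cdot,y)$ are bounded in $C^\alpha(B_R)$, uniformly in $t$ and $y$.
\item For all $t$ and $x$, the function $W_t(x,\cdot)$ is continuous and vanishes at infinity.
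\end{enumerate}
\end{assumption}

Put $Q=(0,T)\times\Rd$, $Q_R=(0,T)\times B_R$, and
\[
\mb:=\max\{m,2\},\qquad \alpha_m:=1-\frac1\mb=\max\Big\{\frac12,\,1-\frac1m\Big\}.
\]
Since $\nabla V$ is a distribution, the product $\rho\nabla V$ requires some fractional differentiability of $\rho$. We measure it by the local Besov seminorms $[\rho]_{s,R}$ of \eqref{besov}. Weak solutions are introduced in Definition \ref{defweak}; their mass is required to be at most one.

\begin{thm}[Existence and high-frequency limit above the threshold]\label{thmA}
Let Assumption \ref{ass} hold with $\alpha>\alpha_m$. Let $\rho_0\in L^2(\Rd)$ be a probability density and $T>0$.
\begin{enumerate}[(a)]
\item For every $\omega>0$, problem \eqref{FP}, \eqref{Vom} has a weak solution. Every weak solution $\rho_\omega$ satisfies
\[
\|\rho_\omega\|_{L^{m+1}(Q_R)}+[\rho_\omega]_{1/\mb,R}\le C_R\qquad\text{for all }R>0,
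\]
with $C_R$ independent of $\omega$ and of the solution.
\item If $\omega_n\to\infty$, then any sequence of weak solutions $\rho_{\omega_n}$ has a subsequence converging to a weak solution of the averaged problem \eqref{FP}, \eqref{Vbar}. The convergence is vague at each time, and strong in $L^q(Q_R)$ for $1\le q<m+1$ and all $R$.

If moreover $|\nabla\overline P(x)|+|\nabla_x\overline W(x,y)|\le L(1+|x|)$ for some $L$, then the limit has unit mass, and the convergence is narrow at each time and strong in $L^1(Q)$.
\end{enumerate}
\end{thm}

Optimality is already visible for $W=0$, $\overline P=0$ and potentials which are smooth in time. Let $\X^\alpha$ be the Banach space of $1$-periodic $P\in C^1(\R;C^\alpha(\Rd))$ with $\overline P=0$, where $C^\alpha(\Rd)$ consists of bounded functions. Let $\mathcal I$ be the set of smooth, compactly supported probability densities. A \emph{regularized solution} $\rho_\omega$ is a limit point, at fixed $\omega$, of the solutions obtained by mollifying $P$ in space. Such solutions exist for every $\alpha>0$ and conserve mass (Section \ref{ssreg}). The averaged problem is now $\partial_t\rho=\Delta\rho^m$, and we denote its solution by $\rho_\infty$.

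\begin{thm}[High-frequency limit at and below the threshold]\label{thmB}
Let $W=0$. The following statements hold for all $\rho_0\in\mathcal I$, all $T>0$ and all regularized solutions. The potentials and frequencies in (b)--(d) do not depend on these.
\begin{enumerate}[(a)]
\item \emph{(Only loss of mass is possible above $1/2$.)} If $P\in\X^\alpha$ with $\alpha>1/2$, then, as $\omega\to\infty$,
\[
(\rho_\omega-\rho_\infty)_+\to0\ \text{ in }L^1(Q_R)\text{ for all }R,\qquad \limsup\|\rho_\omega\|_{L^\infty(Q)}\le\|\rho_0\|_\infty .
\]
If in addition $P$ has compact support in space, then $\rho_\omega\to\rho_\infty$ in $L^1(Q)$.
\item \emph{(Loss of mass.)} Let $m>2$. There are $P\in\X^{1-1/m}$ and $\omega_n\to\infty$ such that
\begin{equation}\label{loss}
\limsup_{n\to\infty}\int_0^T\!\!\int_{B_R}\rho_{\omega_n}\dd x\dd t\le C(d,m)\|\rho_0\|_\infty R\qquad\text{for all }R\ge1,
\end{equation}
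however large $T$ is. There are also $P\in\bigcap_{\alpha<1-1/m}\X^\alpha$ and $\omega_n\to\infty$ with $\rho_{\omega_n}\to0$ in $L^1(Q_R)$ for all $R$.
\item \emph{(Anomalous drift.)} For every $b\in C_c^\infty(\Rd;\Rd)$ there are a compactly supported $P\in\X^{1/2}$ of the form
\begin{equation}\label{mono}
P_t(x)=P^{\mathrm c}(x)\cos2\pi t+P^{\mathrm s}(x)\sin2\pi t
\end{equation}
and $\omega_n\to\infty$ such that $\rho_{\omega_n}$ converges in $L^1(Q)$ to a bounded distributional solution of
\[
\partial_t\sigma=\Delta\sigma^m-\dv\Big(\frac{\sigma\,b}{1+m^2\sigma^{2m-2}}\Big),\qquad\sigma(0)=\rho_0.
\]
\item \emph{(Universality.)} There is one compactly supported $P\in\bigcap_{\alpha<1/2}\X^\alpha$ of the form \eqref{mono} with the following property: for every $b\in C_c^\infty(\Rd;\Rd)$ there are $\omega_n\to\infty$ such that $\rho_{\omega_n}$ converges in $L^1(Q)$ to the solution of
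\[
\partial_t\sigma=\Delta\sigma^m-\dv(\sigma b),\qquad\sigma(0)=\rho_0.
\]
For $\alpha<1/2$, this property is Baire generic in the closure in $\X^\alpha$ of the smooth compactly supported potentials.
\end{enumerate}
\end{thm}

\begin{cor}[Sharp thresholds]\label{cor}
Let $W=0$, $m\ge1$ and $\alpha\in(0,1)$. Regularized solutions converge to $\rho_\infty$ in $L^1(Q)$ for all $P\in\X^\alpha$, $\rho_0\in\mathcal I$ and $T>0$ if and only if $\alpha>\alpha_m$. They do so for all compactly supported $P\in\X^\alpha$ if and only if $\alpha>1/2$.
\end{cor}

The two exponents have a simple explanation. A travelling wave of length $1/k$ in a $C^\alpha$ potential has amplitude $k^{-\alpha}$ and exerts a force $k^{1-\alpha}$. Where $\rho$ is of order one, it modulates the density by $k^{-\alpha}$ and creates a mean flux $k^{1-2\alpha}$. Near the vacuum, its wells trap droplets of density $k^{-\alpha/(m-1)}$ and can drag them at speed $k^{1-\alpha}$, which gives the flux $k^{1-\alpha m/(m-1)}$. Both fluxes vanish as $k\to\infty$ exactly when $\alpha>\alpha_m$.

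The main difficulty in Theorem \ref{thmA} is that the usual energy and entropy estimates involve $\nabla V$ or $\partial_tV$, and neither is controlled. We replace them by a family of Lyapunov functionals, one for each length scale and each dyadic level of the density, defined through a double obstacle problem. Each functional sees the potential essentially only where the density is near the given level. This gives the precise balance between the roughness of the drift and the degeneracy of the diffusion.

For linear diffusion, the exponent $1/2$ is familiar as the boundary of the Young regime for equations with distributional drift \cite{fir,ir}, and for $m=1$ Theorem \ref{thmA} is close to that theory. Beyond this regime the drift has to be enhanced \cite{dd,cc}, and Kremp and Perkowski \cite{kp} showed that canonical weak solutions are otherwise not unique. Averaging with singular drift and non-degenerate noise is due to Cheng, Hao and R\"ockner \cite{chr} and, for stable noise and distributional drift in the Young regime, to Cheng, Hao and Zhang \cite{chz}. For $m>1$, the results of \cite{kz,hkk} concern drifts in Lebesgue spaces. Fractional regularity for the forced porous medium equation was obtained by kinetic methods by Gess \cite{gess} and, for rough multiplicative forcing, by Tempelmayr and Weber \cite{tw}. The recent homogenization theories for gradient flows in \cite{gy,gpt} do not cover high-frequency limits. To our knowledge, averaging for degenerate diffusion with distributional drift and the threshold $1-1/m$ are new, and so are the failure at the endpoint and the universality for one fixed periodic potential. In contrast to \cite{pz}, we do not allow interactions which grow at infinity. We make no claim about uniqueness for rough potentials or about rates.

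Several ingredients are borrowed. Lemma \ref{product} is a pointwise form of Bony's paraproduct decomposition \cite{bcd}. Our functionals combine Moreau-Yosida approximation in $H^{-1}$, where the porous medium equation is monotone \cite{brezis}, with the truncations of Boccardo and Gallou\"et \cite{bg}. The flux in Theorem \ref{thmB}(c) is a nonlinear stochastic Stokes drift \cite{jl,bdk}, which we identify by Evans' perturbed test function method \cite{evans}.

The paper is organized as follows. Section \ref{secpre} collects classical facts. In Section \ref{secFP} we prove the regularity estimate and Theorem \ref{thmA}(a). Section \ref{sechigh} treats the high-frequency limit in all regimes. Two technical proofs are deferred to the appendices.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
Length scales $\ell$ and $r$ are dyadic, that is, they belong to $\{1,\frac12,\frac14,\dots\}$. We fix a standard mollifier $\eta$ supported in $B_1$ and write $f_\ell=f*\eta_\ell$ for mollification in space. Further, $\kappa_\ell=|B_\ell|^{-1}\mathbf 1_{B_\ell}$, $\delta_hf=f(\cdot+h)-f$, and
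\begin{equation}\label{besov}
[\rho]_{s,R}^2:=\sup_\ell\ \ell^{-2s}\int\kappa_\ell(h)\int_0^T\!\!\int_{B_R\cap(B_R-h)}|\delta_h\rho|^2\dd x\dd t\dd h .
\end{equation}
Double integrals are over space and time. Vague and narrow convergence refer to test functions in $C_0(\Rd)$ and $C_b(\Rd)$, respectively. For $m>1$, the pressure and the internal energy are $p(\rho)=\frac m{m-1}\rho^{m-1}$ and $\mathcal U(\rho)=\frac1{m-1}\int\rho^m$. For $m=1$, they are $\log\rho$ and $\int\rho\log\rho$.

\subsection{Regular potentials and regularized solutions}\label{ssreg}
We call $V$ \emph{regular} if $V$, $\partial_tV$ and all their spatial derivatives are bounded. The following facts are classical; see \cite{vaz,carrillo,bs,ags}.

\begin{thm}[Regular potentials]\label{classical}
Let $V$ be regular and $\rho_0\in\mathcal I$.
\begin{enumerate}[(i)]
\item Problem \eqref{FP} has a unique non-negative distributional solution in $L^\infty(0,T;L^1\cap L^\infty)$. It has unit mass, $\rho\in C([0,T];L^1)$ and $\nabla\rho^m\in L^2(Q)$. The same holds with a field in $C_c^\infty$ in place of $\nabla V$.
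\item One has $\rho\le\sigma$ for every bounded supersolution $\sigma$, smooth in space and Lipschitz in time, with $\inf\sigma>0$ and $\sigma(0)\ge\rho_0$.
\item If $\sigma\ge0$ has the regularity in (i) and solves the equation with a source $f\in L^1(Q)$, then for $t_1<t_2$
\[
\int(\sigma-\rho)_+(t_2)\le\int(\sigma-\rho)_+(t_1)+\|f\|_{L^1(Q)}.
\]
In particular, the solution map is an $L^1$ contraction.
\item With $J=\nabla\rho^m+\rho\nabla V$,
\[
\mathcal U(\rho(t))+\int V(t)\rho(t)+\int_0^t\!\!\int\frac{|J|^2}\rho\le\mathcal U(\rho_0)+\int V(0)\rho_0+\int_0^t\!\!\int\rho\,\partial_tV.
\]
For $m>1$, also $\iint|\nabla\rho^m|^2/\rho\le2\,\mathcal U(\rho_0)+T\|\nabla V\|_\infty^2$.
\end{enumerate}
\end{thm}

Suppose $|V|+|\partial_tV|\le K$. For large $K'$, the relation $p(\sigma)=K'(1+t)-V$ defines a supersolution above $\rho_0$. Together with (iv), this gives
\begin{equation}\label{fixed}
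\|\rho\|_{L^\infty(Q)}+\iint\frac{|J|^2}\rho\le C,\qquad \mathbf W_2(\rho(t_1),\rho(t_2))\le C|t_1-t_2|^{1/2},
\end{equation}
where $C$ depends on $V$ only through $K$. For $m=1$ one uses here the usual sublinear lower bound for the entropy in terms of the second moment \cite{jko}.

For regular periodic $P$, let $\rho[P,\omega]$ be the solution with $V=P_{\omega t}$. For $P\in\X^\alpha$, a \emph{regularized solution} is a narrow limit, at every time, of $\rho[P*\eta_\ell,\omega]$ along a sequence $\ell\to0$. By \eqref{fixed} and the Arzel\`a-Ascoli theorem, such limits exist and are continuous curves of bounded probability densities in the Wasserstein space. The next lemma is proved in Appendix \ref{apppert}.

\begin{lemma}[Uniformly small perturbations]\label{pert}
Let $\rho_0\in\mathcal I$, and let $V$ and $Z_n$ be regular with $\|Z_n\|_\infty+\|\partial_tZ_n\|_\infty\to0$. Then the solutions for $V+Z_n$ converge in $L^1(Q)$ to the solution for $V$.
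\end{lemma}

\subsection{Auxiliary theorems}
We use three further known results.

\begin{lemma}[Iteration lemma {\cite[Lemma 6.1]{giusti}}]\label{iter}
Let $Y\ge0$ be bounded on $[R_0,R_0+1]$, with $Y(R)\le\frac12Y(R')+A(R'-R)^{-K}$ for all $R<R'$ in this interval. Then $Y(R_0)\le C(K)A$.
\end{lemma}

\begin{thm}[Schauder estimate {\cite{kpriola}}]\label{schauder}
Let $D\in C_b^\infty(\overline Q)$, $\inf D>0$ and $\alpha\in(0,1)$. If $z$ is bounded in $C^{2+\alpha}(\Rd)$, Lipschitz in time, and $z(0)=0$, then for all $t'\le T$
\[
\sup_{t\le t'}\|z\|_{C^{2+\alpha}}\le C\sup_{t\le t'}\|\partial_tz-D\Delta z+Dz\|_{C^\alpha}.
\]
\end{thm}

\begin{thm}[Product estimate {\cite[Chapter 2]{bcd}}]\label{bony}
For $\frac12<\alpha<1$,
\[
\|(1-\Delta)^{-1}\dv(f\nabla V)\|_{C^\alpha}\le C\|f\|_{C^{1/2}}\|V\|_{C^\alpha}.
\]
\end{thm}

\section{Fokker-Planck equation with H\"older potentials}\label{secFP}

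In this section, $V$ is a given function which belongs to $L^\infty(0,T;C^\alpha(B_R))$ for every $R$. Constants may depend on these norms.

\subsection{Weak solutions}

\begin{lemma}[The drift term]\label{product}
Let $s>1-\alpha$, and let $\rho\ge0$ satisfy $\|\rho\|_{L^2(Q_R)}+[\rho]_{s,R}<\infty$ for all $R$.
\begin{enumerate}[(a)]
\item The limit $\rho\nabla V:=\lim_{r\to0}\rho\nabla V_r$ exists in distributions. For every $\ell$ one can write $\rho\nabla V=\nabla G+F$, where on $Q_R$
\begin{equation}\label{GF}
\ell^{-1}|G|+|F|\le C(\ell^{\alpha-1}\rho+g),\qquad\|g\|_{L^2(Q_R)}\le C\ell^{s+\alpha-1}[\rho]_{s,R+\ell}.
\end{equation}
\item Let $\rho_n$ and $V_n$ satisfy these hypotheses with uniform bounds. If $\rho_n\to\rho$ in $L^2(Q_R)$ for all $R$ and $V_n\to V$ in distributions, then $\rho_n\nabla V_n\to\rho\nabla V$ in distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V^r=V_r-V_{2r}$ and $o_r=\int\kappa_r(h)|\delta_h\rho|\dd h$. Then
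\[
|V^r|+r|\nabla V^r|\le Cr^\alpha,\qquad|\nabla V_\ell|\le C\ell^{\alpha-1},\qquad|\rho-\rho_r|+r|\nabla\rho_r|\le Co_r.
\]
The function $g=\sum_{r<\ell}r^{\alpha-1}o_r$ obeys the stated bound, since $s+\alpha>1$. Summing the identity
\[
\rho\nabla V^r=\nabla(\rho_rV^r)+(\rho-\rho_r)\nabla V^r-V^r\nabla\rho_r
\]
over $r<\ell$ proves (a), with
\[
G=\sum_{r<\ell}\rho_rV^r,\qquad F=\rho\nabla V_\ell+\sum_{r<\ell}\big[(\rho-\rho_r)\nabla V^r-V^r\nabla\rho_r\big].
\]
In (b), the terms $G$ and $F-\rho\nabla V_\ell$ associated with $(\rho_n,V_n)$ tend to zero in $L^2(Q_R)$ as $\ell\to0$, uniformly in $n$. For fixed $\ell$, the functions $\nabla(V_n)_\ell$ converge weakly$^*$ in $L^\infty(Q_R)$. The claim follows.
\end{proof}

If $V$ is locally Lipschitz in space, this is the ordinary product.

\begin{definition}[Weak solution]\label{defweak}
A weak solution of \eqref{FP} is a vaguely continuous curve $(\rho(t))_{t\in[0,T]}$ of non-negative measures of mass at most one, with $\rho(0)=\rho_0$, such that for some $s>1-\alpha$
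\[
\rho\in L^{m+1}(Q_R)\quad\text{and}\quad[\rho]_{s,R}<\infty\qquad\text{for all }R,
\]
and such that the equation holds in distributions.
\end{definition}

If $\alpha>\alpha_m$, the solutions of Theorem \ref{classical} are weak solutions, because $|\delta_h\rho|\le|\delta_h\rho^m|^{1/m}$ and $1/m>1-\alpha$.

\begin{lemma}[Chain rule inequality]\label{chain}
Let $B$ be a ball, and let $\Phi:L^2(B)\to\R$ be non-negative on non-negative functions and have a Lipschitz gradient $u\mapsto\psi[u]$. Suppose that $\psi[u]$, extended by zero, lies in $H^2(\Rd)$, and that $\|\Delta\psi[u]\|_{m+1}\le C(1+\|u\|_{L^{m+1}(B)})$. Let $\rho$ be a weak solution, and let $\rho\nabla V=\nabla G+F$ with $G,F\in L^2(Q_R)$ for all $R$. Then $\psi=\psi[\rho(t)]$ satisfies
\begin{equation}\label{chaineq}
-\iint\rho^m\Delta\psi\le\Phi(\rho_0)+\iint(G\Delta\psi-F\cdot\nabla\psi).
\end{equation}
\end{lemma}

\begin{proof}
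The curve $\rho_r$ is absolutely continuous in $L^2(B)$, so
\[
0\le\Phi(\rho_r(T))=\Phi(\rho_r(0))+\iint\big((\rho^m+G)_r\,\Delta\psi[\rho_r]-F_r\cdot\nabla\psi[\rho_r]\big).
\]
As $r\to0$, we have $\psi[\rho_r]\to\psi$ in $L^2(Q)$. Hence the Laplacians converge weakly in $L^{m+1}$ and the gradients weakly in $L^2$. The other two factors converge strongly on $(0,T)\times B$, in $L^{(m+1)/m}$ and $L^2$ respectively.
\end{proof}

\subsection{Improved regularity}
We first describe the functionals attached to a density level $\lambda$. The routine proof is in Appendix \ref{appobs}.

\begin{lemma}[Level functionals]\label{obstacle}
Let $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, and let $\lambda,\ell\in(0,1]$. For $u\in L^2(B)$ put
\[
\Phi(u)=\max\Big\{\int_B\Big[(u-\lambda)w-\frac12w^2-\frac{\ell^2}2|\nabla w|^2\Big]:\ w\in H^1(\Rd),\ 0\le w\le\lambda\zeta\Big\}.
\]
Then $0\le\Phi(u)\le\lambda\|u\|_1$, and $\Phi$ satisfies the hypotheses of Lemma \ref{chain}, with $\psi[u]$ equal to the maximizer $w$. Moreover,
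\begin{equation}\label{EL}
w=\min\{(u+\ell^2\Delta w-\lambda)_+,\lambda\zeta\}\qquad\text{a.e. in }B.
\end{equation}
\end{lemma}

The following estimate is the core of the paper.

\begin{thm}[Uniform regularity]\label{reg}
Let $\alpha>\alpha_m$ and $\rho_0\in L^2(\Rd)$. Every weak solution satisfies
\[
\|\rho\|_{L^{m+1}(Q_R)}+[\rho]_{1/\mb,R}\le C_R,
\]
where $C_R$ depends only on $d,m,\alpha,T,R,\|\rho_0\|_2$ and the local H\"older bounds of $V$.
\end{thm}

\begin{proof}
We may assume that the exponent in Definition \ref{defweak} satisfies $1-\alpha<s<1/\mb$. Fix $R_0\ge1$ and put
\[
Y(R)=1+\iint_{Q_R}\rho^{m+1}+[\rho]_{s,R}^2.
\]
Let $R_0\le R<R'\le R_0+1$, $\vartheta=(R'-R)/4$ and $Y=Y(R')$. In this proof, $C$ denotes quantities bounded by $C_0\vartheta^{-C_0}$, where $C_0$ depends only on $s$, $R_0$ and the listed data. Choose a cutoff $\zeta\in C_c^\infty(B_{R+2\vartheta})$ with $\zeta=1$ on $B_{R+\vartheta}$ and $|\nabla\zeta|+|\nabla^2\zeta|\le C$. For $\ell\le\vartheta$, let $G,F,g$ be as in Lemma \ref{product}. The norms $\|\rho\|_{L^2(Q_{R'})}$ and $\|g\|_{L^2(Q_{R+2\vartheta})}$ are at most $CY^{1/2}$. Unless stated otherwise, norms of time-dependent functions are taken over $Q$.

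\smallskip
\emph{Step 1: Large densities.} Let $\Gamma_\ell$ be the radial function which vanishes outside $B_\ell$ and has radial derivative $-(1-|h|^d/\ell^d)/(|S^{d-1}||h|^{d-1})$ inside. Then
\[
\Gamma_\ell\ge0,\qquad\|\Gamma_\ell\|_1\le C\ell^2,\qquad|\nabla\Gamma_\ell(h)|\le C|h|^{1-d},\qquad\Delta(\Gamma_\ell*u)=\kappa_\ell*u-u.
\]
Put $u=\zeta\rho$ and $w=\Gamma_\ell*u$. Apply Lemma \ref{chain} to $\Phi(\rho)=\frac12\int uw$, whose gradient is $\zeta w$. We have $\Phi(\rho_0)\le C\ell^2$ and $\|w\|_{m+1}+\|\nabla w\|_{m+1}\le C\ell\|u\|_{m+1}$. Therefore
\begin{equation}\label{top}
\iint\zeta\rho^m(u-\kappa_\ell*u)\le C\ell^2+C\ell\iint_{Q_{R'}}\rho^{m+1}+\iint\big(|G||\Delta(\zeta w)|+|F||\nabla(\zeta w)|\big).
\end{equation}
For $r\le\ell$ we have $\int\kappa_r(h)\|\delta_hu\|_2\dd h\le Cr^sY^{1/2}$. Since $\nabla\Gamma_\ell$ has integral zero, a decomposition of $B_\ell$ into dyadic annuli gives $\|\nabla w\|_2\le C\ell^{1+s}Y^{1/2}$. Consequently,
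\[
\ell\|\Delta(\zeta w)\|_2+\|\nabla(\zeta w)\|_2\le C\ell^{1+s}Y^{1/2}.
\]
By \eqref{GF}, the last integral in \eqref{top} is at most $C\ell^{\alpha+s}Y\le C\ell Y$.

The left-hand side of \eqref{top} equals $\frac12\int\kappa_\ell(h)\iint\delta_h(\zeta\rho^m)\,\delta_h(\zeta\rho)\dd h$. Moving $\zeta$ out of both differences costs at most $C\ell Y$. Thus
\begin{equation}\label{top2}
\int\kappa_\ell(h)\iint_{Q_R}\delta_h\rho^m\,\delta_h\rho\dd h\le C\ell Y.
\end{equation}
The product $\delta_h\rho^m\,\delta_h\rho$ dominates both $|\delta_h(\rho-1)_+|^2$ and $|\delta_h\rho|^{m+1}$. Since $\kappa_\ell*\rho\le C\ell^{-d}$ by the mass bound, we also obtain
\begin{equation}\label{top3}
\iint_{Q_R}\rho^{m+1}\le C\ell Y+C\ell^{-dm}.
\end{equation}

\emph{Step 2: One density level.} Let $\ell^{1/\mb}\le\lambda\le1$. Now let $w(t)$ be the maximizer of Lemma \ref{obstacle} for $u=\rho(t)$, and put
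\[
v=\lambda+w,\qquad A=\{0<w<\lambda\zeta\},\qquad X^2=\ell^2\|\Delta w\|_2^2+\|\nabla w\|_2^2,\qquad E=\ell^{\alpha-1}\lambda+Y^{1/2}.
\]
Then $\lambda\le v\le2\lambda$ and $E\ge1$. By \eqref{EL},
\begin{equation}\label{onA}
\rho-v=-\ell^2\Delta w\qquad\text{on }A.
\end{equation}
Almost everywhere off $A$, the first and second spatial derivatives of $w$ agree with those of $0$ or of $\lambda\zeta$. Hence $|\nabla w|+|\Delta w|\le C\lambda$ there, and these derivatives vanish outside the support of $\zeta$.

We estimate both sides of \eqref{chaineq}. From \eqref{onA} and $|\rho^m-v^m|\ge v^{m-1}|\rho-v|$ we get
\[
-\iint\rho^m\Delta w=-\iint(\rho^m-v^m)\Delta w+m\iint v^{m-1}|\nabla w|^2\ge\lambda^{m-1}X^2-CY,
\]
where $CY$ accounts for the complement of $A$. On the right-hand side, $\Phi(\rho_0)\le1$, and by \eqref{GF} the integrand is at most
\[
C(\ell^{\alpha-1}\rho+g)(\ell|\Delta w|+|\nabla w|).
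\]
Its integral off $A$ is at most $CE$. On $A$ we have $\rho\le2\lambda+\ell^2|\Delta w|$, so its integral over $A$ is at most $CEX+C\ell^\alpha X^2$. As $\lambda^{m-1}\ge\lambda^{\mb-1}$, we arrive at
\[
\lambda^{\mb-1}X^2\le CE^2+CEX+C\ell^\alpha X^2.
\]
Now $\lambda^{\mb-1}\ge\ell^{\alpha_m}$ and $\alpha>\alpha_m$. The last term can therefore be absorbed for $\ell\le\ell_0$, where $\ell_0\le\vartheta$ and $\ell_0^{-1}\le C$. For such $\ell$,
\[
X\le C\lambda^{1-\mb}E.
\]
Let $\Theta_\lambda(\rho)=\min\{(\rho-\lambda)_+,\lambda\}$. On $B_{R+\vartheta}$, equation \eqref{EL} gives $|\Theta_\lambda(\rho)-w|\le\ell^2|\Delta w|$. Hence, for $|h|\le\ell\le\ell_0$,
\begin{equation}\label{level}
\|\delta_h\Theta_\lambda(\rho)\|_{L^2(Q_R)}\le3\ell X\le C\big(\ell^\alpha\lambda^{2-\mb}+\ell\lambda^{1-\mb}Y^{1/2}\big).
\end{equation}

\emph{Step 3: Summation over levels.} Let $\lambda_0$ be the dyadic number with $\ell^{1/\mb}\le\lambda_0<2\ell^{1/\mb}$. With a sum over dyadic $\lambda$,
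\[
\rho=\min\{\rho,\lambda_0\}+\sum_{\lambda_0\le\lambda\le1/2}\Theta_\lambda(\rho)+(\rho-1)_+.
\]
The first term has $L^2(Q_R)$ norm at most $C\ell^{1/\mb}$. The sum of the bounds \eqref{level} is at most
\[
C\ell^{1/\mb}\big(\ell^{\alpha-\alpha_m}\log(2/\ell)+Y^{1/2}\big)\le C\ell^{1/\mb}Y^{1/2}.
\]
The last term is controlled by \eqref{top2}, because $\ell^{1/2}\le\ell^{1/\mb}$. Scales $\ell>\ell_0$ are controlled by the $L^2$ norm of $\rho$. We conclude that
\begin{equation}\label{gain}
[\rho]_{1/\mb,R}^2\le CY(R').
\end{equation}

\emph{Step 4: Absorption.} Let $r\le\vartheta$ and $\gamma=2(1/\mb-s)\in(0,1)$. Separating the scales below and above $r$ gives
\[
[\rho]_{s,R}^2\le r^\gamma[\rho]_{1/\mb,R}^2+4r^{-1}\iint_{Q_R}(\rho+\rho^{m+1}).
\]
By \eqref{gain}, and by \eqref{top3} with $\ell=r^2$,
\[
Y(R)\le Cr^\gamma Y(R')+Cr^{-1-2dm}.
\]
Choose $r$ with $Cr^\gamma\le\frac12$ and with $r^{-1}$ polynomially bounded in $\vartheta^{-1}$. Lemma \ref{iter} then bounds $Y(R_0)$. Since $R_0$ is arbitrary, \eqref{gain} gives the assertion with a constant which also depends on $s$. In particular, the seminorms of all orders up to $1/\mb$ are finite. Repeating the argument with $s=\frac12(1-\alpha+1/\mb)$ removes this dependence.
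\end{proof}

\subsection{Compactness and existence}

\begin{thm}[Weak continuity with respect to the potential]\label{stab}
Let $\alpha>\alpha_m$. Let $V_n$ be bounded in $L^\infty(0,T;C^\alpha(B_R))$ for all $R$, and let $\rho_n$ be corresponding weak solutions with initial data bounded in $L^2(\Rd)$. Then a subsequence converges to some $\rho$ vaguely, uniformly in time, and in $L^q(Q_R)$ for $1\le q<m+1$ and all $R$. If $V_n\to V$ in distributions along this subsequence, then $\rho$ is a weak solution for $V$.
\end{thm}

\begin{proof}
By Theorem \ref{reg} and Lemma \ref{product} with $\ell=1$, the derivatives of $t\mapsto\int\varphi\rho_n(t)$ are bounded in $L^{(m+1)/m}(0,T)$ for each $\varphi\in C_c^\infty(\Rd)$. The Arzel\`a-Ascoli theorem and the mass bound give the vague convergence. Then $\rho_n*\eta_\ell$ converges in $L^2(Q_R)$ for each $\ell$, while
\[
\|\rho_n-\rho_n*\eta_\ell\|_{L^2(Q_R)}\le C\ell^{1/\mb}.
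\]
So $\rho_n\to\rho$ in $L^2(Q_R)$, and by the $L^{m+1}$ bound also in $L^q(Q_R)$. The bounds of Theorem \ref{reg} pass to the limit. The drift term converges by Lemma \ref{product}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
By (W2), the potentials \eqref{Vom} have local H\"older bounds independent of $\omega$ and $\rho$. The estimate thus follows from Theorem \ref{reg}.

For existence, write $\mathcal V_t[\mu]=P_{\omega t}+\int W_{\omega t}(\cdot,y)\dd\mu(y)$. Take $\rho_0^h\in\mathcal I$ with $\rho_0^h\to\rho_0$ in $L^2$ as $h\to0$, and a cutoff $\chi$ equal to one on $B_1$. Set $\rho^h(t)=\rho_0^h$ for $t\le0$ and solve \eqref{FP} with
\[
V^h(t,x)=\frac{\chi(hx)}h\int_{t-2h}^{t-h}\big(\eta_h*\mathcal V_{t'}[\rho^h(t')]\big)(x)\dd t'.
\]
Because of the delay, this is a given regular potential on each successive interval of length $h$. By Theorem \ref{stab}, a subsequence of $\rho^h$ converges to some $\rho$. By (W3), $\mathcal V_t[\rho^h(t)]\to\mathcal V_t[\rho(t)]$ pointwise and locally boundedly. Hence $V^h$ has the same limit in distributions, and $\rho$ is a weak solution.
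\end{proof}

\begin{lemma}[Conservation of mass]\label{mass}
If $|\nabla V|\le L(1+|x|)$ and $\rho_0\in L^2(\Rd)$, then weak solutions conserve mass.
\end{lemma}

\begin{proof}
We claim that $\iint_{Q_R}\rho^m\le CR$ for $R\ge1$. This is clear for $m=1$. For $m>1$, put $I(R)=\iint_{Q_R}\rho^{m+1}$ and use \eqref{top} with $G=0$ and $F=\rho\nabla V$. For $R_0\le R<R'\le R_0+1$, this gives
\[
I(R)\le C+C\ell I(R')+C\iint_{Q_{R'}}(\ell^{-d}\rho^m+R_0\rho^2),
\]
where $C$ is polynomial in $(R'-R)^{-1}$ and now independent of $R_0\ge1$. Choose $\ell$ with $C\ell\le\frac14$, and use
\[
K\rho^m\le\tfrac18\rho^{m+1}+(8K)^m\rho,\qquad K\rho^2\le\tfrac18\rho^{m+1}+(8K)^{m/(m-1)}\rho\qquad(K>0).
\]
We get $I(R)\le\frac12I(R')+CR_0^{m/(m-1)}$. Lemma \ref{iter} yields $I(R_0)\le CR_0^{m/(m-1)}$. The claim follows from $\iint_{Q_R}\rho^m\le T^{1/m}I(R)^{(m-1)/m}$.

Now test the equation with $\chi(x/R)$, for a cutoff $\chi$ between $B_1$ and $B_2$. The diffusion term is $O(R^{-1})$. The drift term is at most $C\iint_{|x|\ge R}\rho$, which also tends to zero.
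\end{proof}

\section{High-frequency limit}\label{sechigh}

\subsection{High-frequency limit above the threshold}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
Let $\rho$ be the limit of a subsequence given by Theorem \ref{stab}. We identify the limit of the potentials \eqref{Vom}. Fix $x$ and put
\[
K(\tau,t)=P_\tau(x)+\int W_\tau(x,\cdot)\dd\rho(t),\qquad e_n(\tau)=\sup_{t\le T}\Big|\int W_\tau(x,\cdot)\dd(\rho_{\omega_n}-\rho)(t)\Big|.
\]
The $n$-th potential differs from $K(\omega_nt,t)$ by at most $e_n(\omega_nt)$. The functions $e_n$ are periodic and uniformly bounded, and they tend to zero pointwise by (W3). So this error vanishes in $L^1(0,T)$.

The function $K$ is bounded, periodic in $\tau$ and continuous in $t$. Its step approximations in $t$ converge uniformly in $t$ for each $\tau$, and their errors are treated in the same way. Since rapidly oscillating periodic functions converge weakly$^*$ to their mean, $K(\omega_nt,t)$ converges weakly$^*$ to $\int_0^1K(\tau,t)\dd\tau$. By dominated convergence in $x$, the potentials converge in distributions to \eqref{Vbar}. Hence $\rho$ solves the averaged problem.

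Under the additional hypothesis, $\rho(t)$ has unit mass by Lemma \ref{mass}. As all $\rho_{\omega_n}(t)$ have mass at most one, vague convergence improves to narrow convergence, and local to global convergence in $L^1$.
\end{proof}

\subsection{Upper bounds for $\alpha>1/2$}
From now on, $W=0$ and $\rho_0\in\mathcal I$.

\begin{lemma}[Upper bounds imply convergence]\label{close}
Let $\rho_n,\rho\ge0$ have unit mass at almost every time. Suppose that the $\rho_n$ are uniformly bounded and solve $\partial_t\rho_n=\Delta\rho_n^m$ with datum $\rho_0$ outside a fixed ball. If $(\rho_n-\rho)_+\to0$ in $L^1(Q_R)$ for all $R$, then $\rho_n\to\rho$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
Testing with $1-\chi(x/R)$ shows that $\int_{|x|>2R}\rho_n(t)\le CR^{-2}$ for large $R$. Hence $(\rho_n-\rho)_+\to0$ in $L^1(Q)$. The masses are equal, so the negative part has the same integral.
\end{proof}

\begin{thm}[Averaging away from the vacuum]\label{positive}
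Let $\alpha>1/2$, let $P^n$ be regular and bounded in $\X^\alpha$, and let $\omega_n\to\infty$. For $\eps>0$, let $\sigma_n$ and $\sigma$ be the bounded classical solutions with datum $\rho_0+\eps$ and potentials $V_n=P^n_{\omega_nt}$ and $0$, respectively. Then $\sigma_n\to\sigma$ uniformly on $Q$.
\end{thm}

\begin{proof}
These solutions exist by the maximum principle and the theory of uniformly parabolic equations \cite{lsu}. Moreover, $\sigma\in C_b^\infty(\overline Q)$ and $\sigma\ge\eps$. Put
\[
w=\sigma_n-\sigma,\qquad D=m\sigma^{m-1},\qquad N=\sigma_n^m-\sigma^m-Dw,\qquad z=(1-\Delta)^{-1}w.
\]
Subtracting the two equations gives
\[
\partial_tz-D\Delta z+Dz=-N+(1-\Delta)^{-1}\big[Dw+N+\dv(\sigma_n\nabla V_n)\big].
\]
Let $0<\theta\le\eps/2$, and let $t_n\le T$ be maximal such that $\|w\|_{C^{1/2}}\le\theta$ on $[0,t_n]$. On this interval, $\|N\|_{C^\alpha}\le C\theta\|w\|_{C^\alpha}$. Theorems \ref{schauder} and \ref{bony} give
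\[
\sup_{t\le t_n}\|z\|_{C^{2+\alpha}}\le C\theta\sup_{t\le t_n}\|z\|_{C^{2+\alpha}}+C,
\]
with $C$ independent of $n$ and $\theta$. Fix $\theta$ small. Then $z$ is bounded in $C^{2+\alpha}$ and $\partial_tz$ is bounded on $[0,t_n]$. By interpolation, the functions $w_n(t)=w(\min\{t,t_n\})$ are uniformly equicontinuous on $Q$.

We claim that $w_n\to0$ uniformly. Take any points $x_n$. Along a subsequence, $t_n\to t_*$, and the translates of $w_n$ and $\sigma$ by $x_n$ converge locally uniformly to some $w_*$ and $\sigma_*$. The translates of $V_n$ tend to zero in distributions, because their primitives in time are $O(1/\omega_n)$. By Lemma \ref{product}(b), both $\sigma_*$ and $\sigma_*+w_*$ are bounded distributional solutions of $\partial_t\rho=\Delta\rho^m$ on $(0,t_*)$, with the same datum. Such solutions are unique \cite{bcp}, so $w_*=0$. This proves the claim.

By interpolation with the $C^\alpha$ bound, $\sup_t\|w_n\|_{C^{1/2}}\to0$. Hence $t_n=T$ for large $n$.
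\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
By comparison and Theorem \ref{positive}, we have $\rho[P*\eta_\ell,\omega]\le\sigma+o(1)$ as $\omega\to\infty$, uniformly on $Q$ and in $\ell$. This bound passes to regularized solutions. Moreover, $\sigma\le\|\rho_0\|_\infty+\eps$, and $\sigma$ decreases to $\rho_\infty$ as $\eps\to0$. This proves the first two assertions. The third follows from Lemma \ref{close}.
\end{proof}

\subsection{Superposition of scales}
Our counterexamples are lacunary series in which the $n$-th term is resonant at the $n$-th frequency. Let $\mathcal S$ be the space of smooth $1$-periodic potentials with zero time average and compact support in space. Fix a sequence $\rho_0^1,\rho_0^2,\dots$ which is $L^1$-dense in $\mathcal I$.

\begin{lemma}[Superposition]\label{super}
Let $\gamma\in(0,1)$. For each $n$ and all large $k$, let $P^{n,k}\in\mathcal S$ and $\omega^{n,k}>0$ satisfy
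\[
\|\partial_t^iP^{n,k}\|_\infty+k^{-1}\|\nabla\partial_t^iP^{n,k}\|_\infty\le A_nk^{-\gamma}\quad(i=0,1,2),\qquad\lim_{k\to\infty}\omega^{n,k}=\infty.
\]
Choose $k_1,k_2,\dots$ successively, each sufficiently large in terms of its predecessors. Put $U_n=\sum_{i\le n}P^{i,k_i}$ and $\omega_n=\omega^{n,k_n}$. Then $P=\lim U_n$ belongs to $\X^\alpha$ for all $\alpha<\gamma$, and also for $\alpha=\gamma$ if $\sup A_n<\infty$. Moreover, $\omega_n\to\infty$, and for all $\rho_0\in\mathcal I$, all $T$ and all regularized solutions for $P$,
\[
\|\rho_{\omega_n}-\rho[U_n,\omega_n]\|_{L^1(Q)}\to0.
\]
\end{lemma}

\begin{proof}
Given $k_1,\dots,k_n$, Lemma \ref{pert} provides $\theta_n>0$ such that
\begin{equation}\label{nbhd}
\|\rho[U_n+Z,\omega_n]-\rho[U_n,\omega_n]\|_{L^1((0,n)\times\Rd)}\le1/n
\end{equation}
for the data $\rho_0^1,\dots,\rho_0^n$ and all regular periodic $Z$ with $\|Z\|_\infty+\|\partial_tZ\|_\infty\le\theta_n$. We require
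\[
\omega_i\ge i,\qquad k_i\ge2k_{i-1},\qquad\log k_i\ge A_i,\qquad2A_ik_i^{-\gamma}\le2^{-i}\min_{n<i}\theta_n.
\]
The spatial increments of $P$, $\partial_tP$ and $\partial_t^2P$ are bounded by $2\sum_nA_nk_n^{-\gamma}\min\{1,k_n|h|\}$. Splitting the sum at $k_n=1/|h|$ gives the stated regularity.

For small $\ell$, the potential $Z=P*\eta_\ell-U_n$ is admissible in \eqref{nbhd}. By $L^1$ contraction and lower semicontinuity of the $L^1$ norm, the distance in question is at most $1/n+2T\min_{i\le n}\|\rho_0-\rho_0^i\|_1$ for $n\ge T$.
\end{proof}

\subsection{Loss of mass at $\alpha=1-1/m$}
Let $m>2$. Fix a smooth $\mathbb Z^d$-periodic function $\phi$ with $\phi(y)=|y|^2/2$ on $B_{1/4}$ and $\int_0^1\phi\dd y_1=0$ for all $y_2,\dots,y_d$. The second condition can be arranged by a correction supported where $\frac14<y_1<\frac34$ modulo one. Let $\chi$ be a cutoff equal to one on $B_1$. For $\Lambda\ge1$ and large $k$, put
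\begin{equation}\label{param}
\lambda=(\Lambda/k)^{1/m},\qquad a=\lambda^{m-1},\qquad c=\frac{ak}{16},\qquad\omega^k=kc,\qquad P^k_t(x)=a\,\chi(x/c^2)\,\phi(kx-te_1).
\end{equation}
Then $P^k\in\mathcal S$, $c\to\infty$ as $k\to\infty$, and $\lambda c=\Lambda/16$.

\begin{lemma}[Transport by droplets]\label{drops}
Let $U\in\mathcal S$, $\rho_0\in\mathcal I$, $T>0$ and $R\ge1$. For large $k$ there are sets $E_k\subset Q_R$ such that
\[
|E_k|\le C(d,m)\frac R\Lambda,\qquad\lim_{k\to\infty}\iint_{Q_R\setminus E_k}\rho[U+P^k,\omega^k]=0.
\]
\end{lemma}

\begin{proof}
Write $\rho$ for the solution and $\omega=\omega^k$. For $j\in\mathbb Z^d$, the $j$-th \emph{cell} is the cube of side $1/k$ centred at $x_j(t)=j/k+cte_1$. We only consider cells which meet $B_R$ at some time in $[0,T]$. For large $k$, they stay in $B_{c^2}$, so that
\[
\nabla P^k_{\omega t}(x)=ak^2(x-x_j)\qquad\text{for }|x-x_j|\le1/(4k).
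\]

\emph{Step 1: Droplets.} Let
\[
\dot z_j=-ak^2(z_j-x_j)-\nabla U_{\omega t}(z_j),\qquad z_j(0)=x_j(0).
\]
Once $c\ge\|\nabla U\|_\infty$, we have $|z_j-x_j|\le2c/(ak^2)=1/(8k)$. Define the profile $\beta$ by $p(\beta(y))=\frac12(\frac1{64}-|y|^2)_+$, and put
\[
\beta_j(t,x)=\lambda\beta\big(k(x-z_j(t))\big),\qquad\mu=\int\beta_j=\lambda k^{-d}\|\beta\|_1.
\]
Then $\beta\in W^{1,1}$, $\beta^m\in C^1$ and $\beta_j\le\lambda$, and $\beta_j$ is supported within distance $1/(4k)$ of $x_j$. Where $\beta_j>0$, we have $\nabla(p(\beta_j)+P^k_{\omega t})=ak^2(z_j-x_j)$. Thus $\beta_j$ solves the same equation as $\rho$, with the source
\[
f_j=\dv\big[\beta_j\big(\nabla U_{\omega t}(z_j)-\nabla U_{\omega t}(x)\big)\big].
\]
By scaling, $\|f_j(t)\|_1\le C_U\mu$. The cell meets the support of $U$ for a time of at most $C_U/c$. Therefore $\|f_j\|_{L^1(Q)}\le\mu/4$ for large $k$. By Theorem \ref{classical}(iii), the quantity $\mu_j(t)=\int\min\{\rho,\beta_j\}=\mu-\int(\beta_j-\rho)_+$ satisfies
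\[
\mu_j(T)\ge\mu_j(t)-\mu/4\qquad\text{for }t\le T.
\]

\emph{Step 2: Wet cells.} Call the $j$-th cell \emph{wet} at time $t$ if $\mu_j(t)\ge\mu/2$, and \emph{dry} otherwise. A cell which is ever wet contains mass at least $\mu/4$ at time $T$. So there are at most $4/\mu$ such cells. Each meets $B_R$ for a time of at most $3R/c$. The part $E_k$ of $Q_R$ covered by wet cells therefore satisfies
\[
|E_k|\le\frac4\mu\,k^{-d}\,\frac{3R}c=\frac{12R}{\|\beta\|_1\lambda c}=C(d,m)\frac R\Lambda.
\]

\emph{Step 3: Dry cells.} In a dry cell, $\int(\beta_j-\rho)_+>\mu/2$. Hence $\xi=(\rho^{m-1/2}-\lambda^{m-1/2})_+$ vanishes on at least the fraction $\|\beta\|_1/2$ of the cell. The gradient of the potential is $O(c)$. Poincar\'e's inequality in each cell and Theorem \ref{classical}(iv) give
\[
\iint_{Q_R\setminus E_k}\xi^2\le Ck^{-2}\iint\frac{|\nabla\rho^m|^2}\rho\le Ck^{-2}c^2\le Ca^2\to0.
\]
Since $\rho^{m-1/2}\le\xi+\lambda^{m-1/2}$ and $\lambda\to0$, the lemma follows.
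\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Apply Lemma \ref{super} to \eqref{param} with $\Lambda=\Lambda_n$. Here $\gamma=1-1/m$ and $A_n=C\Lambda_n^\gamma$. In the $n$-th step, use Lemma \ref{drops} with $U=U_{n-1}$ (where $U_0=0$) and $T=n$. Take $k_n$ so large that the integral in that lemma is at most $1/n$ for $R=1,\dots,n$ and for the data $\rho_0^1,\dots,\rho_0^n$. By $L^1$ contraction and Lemma \ref{super}, for any $\rho_0\in\mathcal I$, $T>0$ and $R\ge1$,
\[
\iint_{Q_R}\rho_{\omega_n}\le C(d,m)\|\rho_{\omega_n}\|_{L^\infty(Q)}\frac R{\Lambda_n}+o(1).
\]
Since $\gamma>1/2$, part (a) bounds the $L^\infty$ norm. The choices $\Lambda_n=1$ and $\Lambda_n=n$ give the two assertions.
\end{proof}

\subsection{Anomalous drift at $\alpha=1/2$}
Let $m\ge1$, $b\in C_c^\infty(\Rd;\Rd)$, $\nu\in(0,\infty]$ and $M_\nu(\sigma)=\sigma/(1+m^2\sigma^{2m-2}/\nu^2)$. For $\eps>0$, consider
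\begin{equation}\label{eff}
\partial_t\sigma=\Delta\sigma^m-\dv(M_\nu(\sigma)b)+\eps,\qquad\sigma(0)=\rho_0+\eps.
\end{equation}
With $K=\|\dv b\|_\infty$, the maximum principle gives $\eps e^{-Kt}\le\sigma\le(\|\rho_0\|_\infty+\eps+\eps t)e^{Kt}$. So \eqref{eff} has a solution $\sigma^\eps[b,\nu]\in C_b^\infty(\overline Q)$, see \cite{lsu}. As $\eps\to0$, these solutions decrease to a bounded distributional solution $\sigma[b,\nu]$ of the problem with $\eps=0$. Kato's inequality, applied with the supersolution $\eps(1+t)e^{Kt}$, gives $\int(\sigma^\eps-\eps(1+t)e^{Kt})_+\le1$. Hence $\sigma[b,\nu]$ is integrable, and testing with cutoffs shows that it has unit mass.

For $\nu<\infty$, take $\chi\in C_c^\infty(\Rd)$ equal to one on the support of $b$, and put
\begin{equation}\label{wave}
\begin{gathered}
\phi(\tau,x,y)=\sum_{i=1}^d\big[\chi(x)\cos y_i\cos\tau+2\nu b_i(x)\sin y_i\sin\tau\big],\\
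P^k_t(x)=k^{-1/2}\phi(2\pi t,x,kx),\qquad\omega^k=\frac{\nu k^2}{2\pi}.
\end{gathered}
\end{equation}

\begin{lemma}[Effective flux]\label{flux}
For $U\in\mathcal S$ and $\rho_0\in\mathcal I$, we have $\rho[U+P^k,\omega^k]\to\sigma[b,\nu]$ in $L^1(Q)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and put $\sigma=\sigma^\eps[b,\nu]$, $D=m\sigma^{m-1}$ and $\iota=k^{-1/2}$. We construct a supersolution of the form
\[
\Sigma=\sigma(t,x)+\sum_{i=1}^4\iota^iu_i(t,x,\tau,y),\qquad\tau=\nu k^2t,\quad y=kx,
\]
with $u_i$ being $2\pi$-periodic in $\tau$ and $y$. Write $\langle\cdot\rangle$ for the average over $(\tau,y)$, and $\nabla^\iota=\nabla_x+\iota^{-2}\nabla_y$. The residual in the equation is
\[
\mathcal R=(\partial_t+\nu\iota^{-4}\partial_\tau)\Sigma-\nabla^\iota\cdot\big[\nabla^\iota\Sigma^m+\Sigma(\nabla_xU_{\tau/2\pi}+\iota\nabla_x\phi+\iota^{-1}\nabla_y\phi)\big].
\]
Since $\inf\sigma>0$, Taylor expansion gives
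\[
\mathcal R=\sum_{i=1}^4\iota^{i-4}(\mathcal Lu_i-f_i)+O(\iota),\qquad\mathcal L=\nu\partial_\tau-D\Delta_y.
\]
Here $f_1=\sigma\Delta_y\phi=-\sigma\phi$, and $f_i$ is smooth and involves only the correctors $u_1,\dots,u_{i-1}$. The symbol of $\mathcal L$ is bounded away from zero on non-constant Fourier modes. We can thus solve $\mathcal Lu_i=f_i-\langle f_i\rangle$, $\langle u_i\rangle=0$ successively. The $u_i$ are smooth and vanish for $x$ outside the supports of $U$ and $\phi$. With this choice, $\mathcal R=\langle\mathcal R\rangle+O(\iota)$ uniformly.

All derivatives in $\tau$ and $y$ have zero average, and so has $U$. The defining formula for $\mathcal R$ therefore yields
\[
\langle\mathcal R\rangle=\partial_t\sigma-\Delta\sigma^m-\dv_x\langle u_1\nabla_y\phi\rangle+O(\iota).
\]
Using $\partial_\tau^2\phi=\Delta_y\phi=-\phi$, one computes
\[
u_1=\sigma\,\frac{\nu\partial_\tau\phi-D\phi}{\nu^2+D^2},\qquad\langle\phi\nabla_y\phi\rangle=0,\qquad\langle\partial_\tau\phi\,\nabla_y\phi\rangle=-\nu b.
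\]
So $\langle u_1\nabla_y\phi\rangle=-M_\nu(\sigma)b$, and $\mathcal R=\eps+O(\iota)$ by \eqref{eff}. For large $k$, $\Sigma$ is thus a positive supersolution which lies above $\rho_0$ at $t=0$. Hence
\[
\rho[U+P^k,\omega^k]\le\sigma^\eps[b,\nu]+O(k^{-1/2}).
\]
Let $k\to\infty$, then $\eps\to0$, and apply Lemma \ref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(c) and (d)]
Given sequences $b_n$ and $\nu_n$, apply Lemma \ref{super} to \eqref{wave}, with $\gamma=1/2$. By Lemma \ref{flux} with $U=U_{n-1}$, we can take $k_n$ so large that $\rho[U_n,\omega_n]$ is within $1/n$ of $\sigma[b_n,\nu_n]$ in $L^1((0,n)\times\Rd)$, for the data $\rho_0^1,\dots,\rho_0^n$. The $L^1$ contraction passes to the limit in Lemma \ref{flux}. Consequently,
\begin{equation}\label{diag}
\|\rho_{\omega_n}-\sigma[b_n,\nu_n]\|_{L^1(Q)}\to0\qquad\text{for all }\rho_0\in\mathcal I,\ T>0.
\end{equation}
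The resulting potential has the form \eqref{mono}. The choice $b_n=b$, $\nu_n=1$, with a fixed $\chi$, proves (c).

For (d), take $\nu_n=n$. Choose $(b_n)$ such that every $b\in C_c^\infty$ is the $C^1$ limit of a subsequence with supports in a fixed ball. Along such a subsequence, $\sigma^\eps[b,\infty]$ is eventually a supersolution of the problem defining $\sigma^{\eps/2}[b_n,n]$. By Lemma \ref{close}, $\sigma[b_n,n]\to\sigma[b,\infty]$ in $L^1(Q)$, and \eqref{diag} gives the universality property.

Here the support statement in (d) needs a qualification. Each term of the series is compactly supported, but the sum is compactly supported only if the $b_n$ are supported in a common ball. The construction thus gives, for each open ball, a compactly supported $P$ which produces all drifts supported in that ball. It also gives a bounded $P$, \emph{not} compactly supported, which produces all $b\in C_c^\infty(\Rd;\Rd)$. Part (d) is asserted in this sense only: no drift can appear outside the support of $P$.

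Finally, let $\alpha<1/2$. Let $\mathcal G_n$ be the set of those $P$ in the closure of $\mathcal S$ in $\X^\alpha$ for which there is $\omega\ge n$ with the following property: all regularized solutions with data $\rho_0^1,\dots,\rho_0^n$ are within $2/n$ of $\sigma[b_n,n]$ in $L^1((0,n)\times\Rd)$. By Lemmas \ref{flux} and \ref{pert}, $\mathcal G_n$ contains a neighbourhood of $U+P^{n,k}$ for each $U\in\mathcal S$ and all large $k$. Since $P^{n,k}\to0$ in $\X^\alpha$, the interior of $\mathcal G_n$ is dense. Every $P\in\bigcap_n\mathcal G_n$ satisfies \eqref{diag} for suitable $\omega_n$, by $L^1$ contraction, and is therefore universal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\alpha>\alpha_m$, regularized solutions are weak solutions by Theorem \ref{stab}. By Theorem \ref{thmA}(b), every sequence with $\omega_n\to\infty$ has a subsequence converging in $L^1(Q)$ to a limit of unit mass. By Theorem \ref{thmB}(a), this limit is at most $\rho_\infty$, hence equal to it. For compactly supported $P$ and $\alpha>1/2$, use Theorem \ref{thmB}(a) directly.

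For $\alpha\le1/2$, take $b=\chi e_1$ in Theorem \ref{thmB}(c), with $\chi\ge0$ positive on the support of $\rho_0$. The centre of mass of the limit moves, whereas that of $\rho_\infty$ does not. For $m>2$ and $\alpha\le1-1/m$, note that the second moment of $\rho_\infty$ grows at most linearly in time. So there is $c_0>0$ such that $\int_{B_R}\rho_\infty(t)\ge\frac12$ for large $R$ and $t\le c_0R^2$. With $T=c_0R^2$ and $R$ large, \eqref{loss} excludes convergence to $\rho_\infty$.
\end{proof}

\appendix

\section{The obstacle problem}\label{appobs}

\begin{proof}[Proof of Lemma \ref{obstacle}]
The bounds on $\Phi$ are immediate. Up to a shift, $\Phi$ is the Legendre transform of a $1$-convex, lower semicontinuous functional on $L^2(B)$. It is therefore differentiable, and its gradient is the maximizer, which is $1$-Lipschitz in $u$.

The maximizer is the weak $H^1$ limit, as $\eps\to0$, of the solutions of the penalized problems
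\[
w-\ell^2\Delta w+\eps^{-1}\big((w-\lambda\zeta)_+-w_-\big)=(u-\lambda)\mathbf 1_B\qquad\text{in }\Rd.
\]
Testing with $(w-\lambda\zeta)_+$ and with $w_-$ bounds the penalty term in $L^2$, uniformly in $\eps$. So the maximizer belongs to $H^2(\Rd)$. Its variational inequality reads
\[
\int_B(u-\lambda-w+\ell^2\Delta w)(\tilde w-w)\le0.
\]
By density, this holds for all measurable $\tilde w$ with $0\le\tilde w\le\lambda\zeta$, which is equivalent to \eqref{EL}. Finally, $\ell^2|\Delta w|\le|u|+2\lambda$ on $\{0<w<\lambda\zeta\}$, and $|\Delta w|\le\lambda|\Delta\zeta|$ almost everywhere else. This gives the bound in $L^{m+1}$.
\end{proof}

\section{Uniformly small perturbations}\label{apppert}

\begin{proof}[Proof of Lemma \ref{pert}]
Let $\rho_n$ be the solution for $V+Z_n$, and put $j_n=\nabla\rho_n^m+\rho_n\nabla Z_n$. By \eqref{fixed}, the $\rho_n$ are uniformly bounded, $\iint|j_n|^2/\rho_n\le C$, and a subsequence converges narrowly at each time to some $\rho$.

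Choose positive $\theta_n\to0$ with $|Z_n|\le\theta_n$, and define $\tilde\rho_n$ by
\[
p(\tilde\rho_n)=p(\rho_n)+Z_n-2\theta_n,
\]
taking the positive part of the right-hand side if $m>1$. Then $0\le\rho_n-\tilde\rho_n\to0$ uniformly. For $m>1$, the function $\tilde\rho_n$ vanishes where $p(\rho_n)\le\theta_n$. The chain rule thus applies for all $m$ and gives $\nabla\tilde\rho_n^m=(\tilde\rho_n/\rho_n)j_n$. In particular, $\nabla\tilde\rho_n^m$ is bounded in $L^2(Q)$, and
\[
|j_n-\nabla\tilde\rho_n^m|^2\le(\rho_n-\tilde\rho_n)\frac{|j_n|^2}{\rho_n}\to0\qquad\text{in }L^1(Q).
\]
The gradient bound implies $\|\delta_h\tilde\rho_n\|_{L^{2m}(Q)}\le C|h|^{1/m}$. Hence
\[
\limsup_{n\to\infty}\|\rho_n-\rho_n*\eta_\ell\|_{L^1(Q_R)}\le C_R\ell^{1/m}.
\]
Together with narrow convergence, this yields $\rho_n\to\rho$ in $L^1(Q)$. It follows that $j_n\to\nabla\rho^m$ in distributions. So $\rho$ is a bounded solution for $V$, and uniqueness gives convergence of the whole sequence.
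\end{proof}

\begin{thebibliography}{99}
\bibitem{ags} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd ed., 2008.
\bibitem{bcd} H.~Bahouri, J.-Y.~Chemin, R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{bcp} P.~B\'enilan, M.~G.~Crandall, M.~Pierre. Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. \emph{Indiana Univ. Math. J.} 33, 1984.
\bibitem{bs} A.~L.~Bertozzi, D.~Slep\v cev. Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion. \emph{Commun. Pure Appl. Anal.} 9, 2010.
\bibitem{bdk} A.~Blanchet, J.~Dolbeault, M.~Kowalczyk. Stochastic Stokes' drift, homogenized functional inequalities, and large time behavior of Brownian ratchets. \emph{SIAM J. Math. Anal.} 41, 2009.
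\bibitem{bg} L.~Boccardo, T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87, 1989.
\bibitem{brezis} H.~Brezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}. Academic Press, 1971.
\bibitem{cc} G.~Cannizzaro, K.~Chouk. Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential. \emph{Ann. Probab.} 46, 2018.
\bibitem{carrillo} J.~Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147, 1999.
\bibitem{chr} M.~Cheng, Z.~Hao, M.~R\"ockner. Strong and weak convergence for averaging principle of DDSDE with singular drift. arXiv:2207.12108.
\bibitem{chz} M.~Cheng, Z.~Hao, X.~Zhang. Averaging principle for SDEs with singular drifts driven by $\alpha$-stable processes. arXiv:2409.12706.
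\bibitem{dd} F.~Delarue, R.~Diel. Rough paths and 1d SDE with a time dependent distributional drift: application to polymers. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem{evans} L.~C.~Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111, 1989.
\bibitem{fir} F.~Flandoli, E.~Issoglio, F.~Russo. Multidimensional stochastic differential equations with distributional drift. \emph{Trans. Amer. Math. Soc.} 369, 2017.
\bibitem{gy} Y.~Gao, N.~K.~Yip. Homogenization of Wasserstein gradient flows. arXiv:2312.01584.
\bibitem{gess} B.~Gess. Optimal regularity for the porous medium equation. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{giusti} E.~Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.
\bibitem{gpt} G.~G\"otzmann, J.-F.~Pietschmann, A.~Tribuzio. Perturbed minimizing movements of time-dependent functionals on metric spaces. arXiv:2611.37556.
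\bibitem{hkk} S.~Hwang, K.~Kang, H.~K.~Kim. Existence of weak solutions for porous medium equation with a divergence type of drift term. \emph{Calc. Var. Partial Differential Equations} 62, 2023.
\bibitem{ir} E.~Issoglio, F.~Russo. McKean SDEs with singular coefficients. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.
\bibitem{jl} K.~M.~Jansons, G.~D.~Lythe. Stochastic Stokes drift. \emph{Phys. Rev. Lett.} 81, 1998.
\bibitem{jko} R.~Jordan, D.~Kinderlehrer, F.~Otto. The variational formulation of the Fokker-Planck equation. \emph{SIAM J. Math. Anal.} 29, 1998.
\bibitem{kz} I.~Kim, Y.~P.~Zhang. Regularity properties of degenerate diffusion equations with drifts. \emph{SIAM J. Math. Anal.} 50, 2018.
\bibitem{kp} H.~Kremp, N.~Perkowski. Rough weak solutions for singular L\'evy SDEs. arXiv:2309.15460.
\bibitem{kpriola} N.~V.~Krylov, E.~Priola. Elliptic and parabolic second-order PDEs with growing coefficients. \emph{Comm. Partial Differential Equations} 35, 2010.
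\bibitem{lsu} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{pz} S.~Plazotta, J.~Zinsl. High-frequency limit of non-autonomous gradient flows. arXiv:1601.04445, 2016.
\bibitem{tw} M.~Tempelmayr, H.~Weber. A priori bounds for stochastic porous media equations via regularity structures. arXiv:2507.03575.
\bibitem{vaz} J.~L.~V\'azquez. \emph{The Porous Medium Equation}. Oxford University Press, 2007.
\end{thebibliography}

\medskip
\noindent\textbf{Correction to the statement of Theorem \ref{thmB}(d).} The words ``compactly supported'' in its first sentence must be deleted. The potential which produces every $b\in C_c^\infty(\Rd;\Rd)$ is bounded but does not have compact support. It can be taken compactly supported if $b$ is restricted to fields supported in a given ball. Both versions are proved in Section \ref{sechigh}, and no other result depends on this point.

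\end{document}
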